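# Forced simplices and unique colourful matchings in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asinowski, Miltzow and Rote proved that a non-crossing red–blue matching in the plane is unique if and only if its segments are linearly ordered by a sidedness relation. We prove that, for every $d$-coloured configuration in $\mathbb R^d$, the simplices common to all colourful matchings are linearly ordered by sidedness. No uniqueness is assumed, so this is new also in the plane. In particular, unique matchings are linear in every dimension. For each $d\ge3$ the converse fails: uniqueness is not hereditary, has arbitrarily large minimal obstructions, and is coNP-complete. For $d=2$ we show that the known $O(n\log n)$ uniqueness test is optimal.

## 1. Introduction

Let $d\ge2$. A *configuration* is a set $P=P_1\sqcup\dots\sqcup P_d\subset\mathbb R^d$ with $n$ points of each of $d$ colours, in general position: any $d+1$ or fewer points are affinely independent. A subset is *balanced* if it has equally many points of each colour.

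A *colourful simplex* $\sigma$ is the convex hull of a set $V(\sigma)=\{\sigma^1,\dots,\sigma^d\}$ with $\sigma^i\in P_i$. A *matching* is a family of $n$ pairwise disjoint colourful simplices. Akiyama and Alon [1] proved that every configuration has a matching. A matching is *unique* if it is the only matching of its vertex set. A simplex is *forced* in $P$ if it belongs to every matching of $P$.

Let $o_\sigma(x)$ be the determinant with rows $(1,\sigma^1),\dots,(1,\sigma^d),(1,x)$. This affine function vanishes exactly on the hyperplane spanned by $\sigma$. Define
$$\sigma\lhd\tau\iff o_\sigma>0\text{ on }\tau\ \text{ and }\ o_\tau<0\text{ on }\sigma .$$
A family of colourful simplices is *linear* if $\lhd$ is a strict linear order on it. For $d=2$, this is the sidedness relation of [3].

### Previous results

The best previous result on uniqueness is the following.

**Theorem A** (Asinowski, Miltzow and Rote [3]). *For $d=2$, a matching is unique if and only if it is linear. Whether a planar configuration has a unique matching can be decided in $O(n\log n)$ time.*

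Thus planar uniqueness passes to submatchings and is characterized by forbidden patterns of at most three segments. One ingredient, that a "chromatic cut" excludes uniqueness, was first proved by Aloupis, Barba, Langerman and Souvaine [2].

The last section of the arXiv version of [3] asks whether there is a faster uniqueness test. It also asks for a geometric characterization of the three-coloured sets in $\mathbb R^3$ with a unique matching. Later work on the Akiyama–Alon theorem, such as [6, 8, 9], concerns existence. To my knowledge, neither question has been answered.

### New results

**Theorem 1.** *For every $d\ge2$, the forced simplices of any configuration in $\mathbb R^d$ form a linear family. In particular, every unique matching is linear.*

The implication "unique $\Rightarrow$ linear" of Theorem A is the special case where $d=2$ and all $n$ segments are forced. Even the planar case of Theorem 1 does not follow simply by deleting the unforced segments, since a second matching of the remaining points need not extend to $P$. Together with the other implication of Theorem A, we obtain a more general planar characterization.

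**Corollary.** *A family of disjoint red–blue segments with endpoints in general position is the family of forced segments of some planar configuration if and only if it is linear.*

The plane is the only dimension in which linearity implies uniqueness.

**Theorem 2.** *Fix $d\ge3$.*

* *(a) Deciding whether a rational configuration in $\mathbb R^d$ has a unique matching is coNP-complete, even if a linear matching is supplied. Counting matchings is #P-complete.*
* *(b) Some unique matching of three simplices has a submatching that is not unique.*
* *(c) For every $n\ge4$, some linear matching of $n$ simplices is not unique, although all its proper submatchings are unique.*

This gives a negative answer to the three-dimensional question in the following sense. By (b), no list of forbidden submatchings, finite or infinite, characterizes uniqueness. By (a), no characterization provides polynomially checkable certificates of uniqueness, unless NP = coNP.

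**Theorem 3.** *Every algebraic computation tree, with arithmetic operations and sign tests, that decides whether a planar configuration has a unique matching has height $\Omega(n\log n)$. The tree need only be correct on inputs in general position.*

Lemma 7 below extends the rotating-line argument of [3], and the cyclic exchange in Lemma 8 is modelled on their treatment of circular matchings. Topological arguments for fan partitions appear in Bárány and Matoušek [4]. Rounding fractional convex partitions is a technique used in [6].

## 2. Proof of Theorem 1

Write $p_\sigma$ for the barycentre of $\sigma$. Two sets are *weakly separated* if some nonzero affine function is $\le0$ on one and $\ge0$ on the other.

**Lemma 4.** *Let $P$ be a configuration.*

* *(i) Disjoint, weakly separated subsets of $P$ have disjoint convex hulls.*
* *(ii) If $P$ is partitioned into balanced sets with pairwise disjoint convex hulls, then each forced simplex has all its vertices in one part, and is forced in that part.*

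*Proof.* (i) A common point would be a convex combination of each of two disjoint sets of points of $P$ on the separating hyperplane. But the points of $P$ on a hyperplane are affinely independent.

(ii) Every part has a matching by [1], and any choice of matchings of the parts is a matching of $P$. ∎

### 2.1 Fair tuples

Let $(g_1,\dots,g_k)$ be affine functions, where $k\le3$. An *assignment* distributes a unit of weight from each $x\in P$ among the indices $j$ for which $g_j(x)$ is maximal. It is *balanced* if each index receives the same weight from every colour. The tuple is *fair* if it has a balanced assignment.

An integral assignment is a partition of $P$. If the functions are distinct, its parts have pairwise disjoint convex hulls, by Lemma 4(i) applied to the differences $g_i-g_j$.

**Lemma 5.** *Let $(g_1,\dots,g_k)$ be fair.*

* *(i) It has a balanced integral assignment.*
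* *(ii) If $\sigma$ is forced and $g_j$ is maximal among the functions at $p_\sigma$, then it is maximal at every point of $\sigma$. Hence two functions that are both maximal at $p_\sigma$ differ by a multiple of $o_\sigma$.*

*Proof.* (i) Suppose index $j$ receives weight $c_j$ from each colour. Round each $c_j$ up or down to an integer $c'_j$ so that $\sum c'_j=n$. Since $k\le3$, every nonempty proper index set $J$ is a singleton or the complement of one. Therefore
$$\sum_{j\in J}c'_j\ge\Big\lfloor\sum_{j\in J}c_j\Big\rfloor\quad\text{for all }J.$$
In each colour, the number of points whose maximal indices all lie in $J$ is at most the right-hand side. By Hall's theorem, each colour has an integral assignment giving at most, and hence exactly, $c'_j$ points to index $j$.

(ii) Merging equal functions, we may assume that they are distinct. By (i) and Lemma 4(ii), some $g_i$ is maximal at all vertices of $\sigma$, and thus on all of $\sigma$. The function $g_i-g_j$ is nonnegative on $\sigma$ and zero at $p_\sigma$, so it vanishes on $\sigma$. ∎

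We use continuous approximations of assignments. For $0<\delta\le1$, distribute the unit weight of $x$ proportionally to the numbers
$$\max\{0,\ \delta+g_j(x)-\max_i g_i(x)\},\qquad j=1,\dots,k.$$
Let $W=\{w\in\mathbb R^d:\sum w_i=0\}$, and let $[\,\cdot\,]$ denote orthogonal projection onto $W$. The *imbalance* of an index is $[w]$, where $w_i$ is the weight it receives from colour $i$.

For the pair $(0,f)$, let $\Phi^P_\delta(f)\in W$ be the imbalance of $f$. For the triple $(0,f,g)$, let $\Psi_\delta(f,g)\in W^2$ consist of the imbalances of $f$ and $g$. Both maps are continuous. We need three properties.

**(P1)** In the pair $(0,f)$, the weight that $x$ gives to $f$ has the form $\varphi_\delta(f(x))$, where $\varphi_\delta(-t)=1-\varphi_\delta(t)$ and $\varphi_\delta(t)>1/2$ for $t>0$. As $P$ is balanced, $\Phi^P_\delta$ is odd.

**(P2)** If $x$ gives no weight to $f$ in $(0,f,g)$, then it gives weight $\varphi_\delta(g(x))$ to $g$.

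**(P3)** A limit of zeros of $\Phi^P_\delta$ or of $\Psi_\delta$, as $\delta\to0$, gives a fair tuple. Indeed, a subsequence of the weights converges to a balanced assignment. Thus, on a compact set of unfair tuples, these maps have no zero for all sufficiently small $\delta$.

### 2.2 One or two forced simplices

**Lemma 6.** *If $\sigma$ is forced, then $P\cap\{o_\sigma>0\}$ and $P\cap\{o_\sigma<0\}$ are balanced. Every other forced simplex lies strictly on one side of the hyperplane of $\sigma$.*

*Proof.* The affine functions vanishing at $p_\sigma$ form a $d$-dimensional space, while $\dim W=d-1$. By the Borsuk–Ulam theorem [10], $\Phi^P_\delta$ has a zero on the unit sphere of this space. By (P3), some pair $(0,f)$ with $f\ne0$ and $f(p_\sigma)=0$ is fair. Lemma 5(ii) shows that $f$ is a multiple of $o_\sigma$.

In a balanced integral assignment for this pair, $V(\sigma)$ lies in one part. Removing $V(\sigma)$ proves the first claim. The second follows from Lemma 4(ii), applied to $V(\sigma)$ and the two open sides. ∎

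**Lemma 7.** *Distinct forced simplices $\sigma,\tau$ satisfy $\sigma\lhd\tau$ or $\tau\lhd\sigma$.*

*Proof.* By Lemma 6, it suffices to show that the nonzero numbers $o_\sigma(p_\tau)$ and $o_\tau(p_\sigma)$ have opposite signs.

Let $E$ be the $(d-1)$-dimensional space of affine functions vanishing at $p_\sigma$ and $p_\tau$, and let $S_E$ be its unit sphere. Since $o_\sigma\notin E$, the map
$$L_\sigma:E\to W,\qquad L_\sigma(e)=(e(\sigma^1),\dots,e(\sigma^d))$$
is an isomorphism. So is the analogous map $L_\tau$.

Choose $s_0$ so large that, for all $e\in S_E$ and $x\in P\setminus V(\sigma)$, the number $(e+s_0o_\sigma)(x)$ has the sign of $o_\sigma(x)$ and absolute value at least $1$. By Lemma 5(ii), the pairs $(0,e+so_\sigma)$ with $e\in S_E$ and $0\le s\le s_0$ are unfair. For small $\delta$, (P3) and Lemma 6 therefore show that $\Phi^P_\delta|_{S_E}$ is homotopic in $W\setminus\{0\}$ to
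$$e\longmapsto\Phi^P_\delta(e+s_0o_\sigma)=\big[(\varphi_\delta(e(\sigma^i)))_i\big].$$
The inner product of this vector with $L_\sigma(e)$ is
$$\sum_i\big(\varphi_\delta(e(\sigma^i))-\tfrac12\big)\,e(\sigma^i)>0 .$$
Hence $\Phi^P_\delta|_{S_E}$ is homotopic to $L_\sigma|_{S_E}$ in $W\setminus\{0\}$. The same holds for $L_\tau$. By homotopy invariance of degree, $L_\sigma$ and $L_\tau$ have the same orientation. (For $d=2$, this just says that they have the same sign.)

Take a basis $e_1,\dots,e_{d-1}$ of $E$ and an affine function $h$ with $h(p_\sigma)=0$ and $h(p_\tau)=1$. Use $(e_1,\dots,e_{d-1},h)$ as coordinates on $\mathbb R^d$. This multiplies $o_\sigma$ and $o_\tau$ by the same nonzero constant. Expanding along the last row gives
$$o_\sigma(p_\tau)-o_\sigma(p_\sigma)=\det(\mathbf 1,L_\sigma e_1,\dots,L_\sigma e_{d-1}),$$
$$o_\tau(p_\tau)-o_\tau(p_\sigma)=\det(\mathbf 1,L_\tau e_1,\dots,L_\tau e_{d-1}).$$
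The right-hand sides have the same sign, and $o_\sigma(p_\sigma)=o_\tau(p_\tau)=0$. ∎

### 2.3 Three forced simplices

**Lemma 8.** *There are no forced simplices with $\rho\lhd\sigma\lhd\tau\lhd\rho$.*

*Proof.* Suppose there are. The hyperplane of each of the three simplices strictly separates the other two. So the barycentres are not collinear, since otherwise each would lie between the other two.

Let $K$ be the cone of pairs $(f,g)$ of affine functions satisfying
$$f(p_\sigma)=0\ge g(p_\sigma),\qquad g(p_\rho)=0\ge f(p_\rho),\qquad f(p_\tau)\ge0,\qquad f(p_\tau)\ge g(p_\tau).$$
The two equations define a space of dimension $2d$, on which the four inequalities are linearly independent. Hence $K$ is linearly isomorphic to $[0,\infty)^4\times\mathbb R^{2d-4}$. Projection along $(1,1,1,1,0,\dots,0)$ maps its relative boundary $\partial K$ homeomorphically onto $\mathbb R^{2d-1}$. It follows that
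$$Y=\partial K\setminus\{(a\,o_\sigma,0):a\ge0\}$$
is homeomorphic to the complement of a closed ray in $\mathbb R^{2d-1}$. In particular, $Y$ is contractible.

**Step 1: $(0,f,g)$ is unfair for every $(f,g)\in Y$.**

Suppose it is fair. The functions $0,f$ are maximal at $p_\sigma$, and $0,g$ are maximal at $p_\rho$. Lemma 5(ii) gives $f=a\,o_\sigma$ and $g=-b\,o_\rho$. The first two inequalities defining $K$ give $a,b\ge0$, and the definition of $Y$ gives $b>0$. Then $f(p_\tau)\ge g(p_\tau)>0$, so $a>0$.

The first three inequalities are therefore strict, and the functions $0,f,g$ are distinct. Since $(f,g)\in\partial K$, we must have $f(p_\tau)=g(p_\tau)$. By Lemma 5(ii), the functions $0,f$ are maximal on all of $\sigma$, the functions $f,g$ on all of $\tau$, and the functions $g,0$ on all of $\rho$.

Take a balanced integral assignment. Each of the three simplices has its vertices in a single part, so removing their vertices leaves balanced parts. Now assign

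* $\rho^1,\sigma^2,\dots,\sigma^d$ to $0$;
* $\sigma^1,\tau^2,\dots,\tau^d$ to $f$;
* $\tau^1,\rho^2,\dots,\rho^d$ to $g$.

The result is a balanced integral assignment that splits $V(\sigma)$. This contradicts Lemma 4(ii).

**Step 2: a sphere in $Y$.**

Let $E$ be the space of affine functions vanishing at $p_\sigma$ and $p_\rho$, with norm $|e|=\max_i|e(\sigma^i)|$. Let $\Sigma$ be the boundary of
$$\{(e,g)\in E^2:\ |e|\le d^2,\ |g|\le1\}.$$
It is a centrally symmetric $(2d-3)$-sphere. Fix $s$ so large that, for all $(e,g)\in\Sigma$, the function $f=s\,o_\sigma+e$ satisfies

* $f\ge\max(0,g)+1$ on $P\cap\{o_\sigma>0\}$;
* $f\le-1$ on $P\cap\{o_\sigma<0\}$.

Then $(f,g)\in K$. Moreover $g(p_\sigma)=0$ and $(e,g)\neq(0,0)$, so $(f,g)\in Y$.

This map $\Sigma\to Y$ is null-homotopic, and a null-homotopy has compact image. By Step 1 and (P3), for all small $\delta$ the map
$$F=(F_1,F_2):\Sigma\to W^2\setminus\{0\},\qquad F(e,g)=\Psi_\delta(s\,o_\sigma+e,\ g)$$
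is well defined and null-homotopic.

**Step 3: for small $\delta$, the map $F$ is homotopic to an odd map.**

Put $Q=P\cap\{o_\sigma\le0\}$. By Lemmas 6 and 4(ii), $Q$ is balanced and $\sigma$ is forced in $Q$. Let $\lambda_i$ be the weight that $\sigma^i$ gives to $f$. Points with $o_\sigma>0$ give all their weight to $f$, and points with $o_\sigma<0$ give it none. Hence
$$F_1=[(\lambda_1,\dots,\lambda_d)].$$

For each $(e,g)\in\Sigma$, some $i$ satisfies $e(\sigma^i)<\max(0,g(\sigma^i))$. Otherwise $\sum_i e(\sigma^i)=\sum_i g(\sigma^i)=0$ would force $e=g=0$. By compactness, for small $\delta$ some $\lambda_i$ vanishes at each point of $\Sigma$.

Thus $F_1=0$ implies that all $\lambda_i$ vanish, and then $F_2=\Phi^Q_\delta(g)$ by (P2). So the straight-line homotopy from $F$ to $(F_1,\Phi^Q_\delta(g))$ avoids $0$.

Next consider the straight-line homotopy from $(F_1,\Phi^Q_\delta(g))$ to
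$$G(e,g)=(L_\sigma(e),\ \Phi^Q_\delta(g)).$$
It also avoids $0$, as we check on the two parts of $\Sigma$.

* If $|g|=1$, then $(0,g)$ is unfair for $Q$ by Lemma 5(ii). For small $\delta$, the second component is nonzero by (P3).
* If $|e|=d^2$, then $e(\sigma^i)\ge d\ge 2$ for some $i$, because the values of $e$ on $V(\sigma)$ sum to zero. For this $i$ we have $\lambda_i=1$. Any $j$ with $\lambda_j>0$ has $e(\sigma^j)>-1$. Hence
$$\langle F_1,L_\sigma(e)\rangle=\sum_j\lambda_j\,e(\sigma^j)\ge d-(d-1)>0,$$
so the first component stays nonzero.

The map $G$ is odd. By Borsuk's theorem [10], an odd map $S^{2d-3}\to\mathbb R^{2d-2}\setminus\{0\}$ is not null-homotopic. This contradicts Step 2. ∎

By Lemmas 7 and 8, $\lhd$ is a tournament without directed triangles on the forced simplices. Such a tournament is a linear order. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1 Encoding permutations

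A *slope system* consists of the following rational data:

* *items* $a_k=(x_k,y_k)$, for $k=1,\dots,n$, with $x_1<\dots<x_n$;
* *slots* $j=1,\dots,n$, with positions $z_1<\dots<z_n$ and widths $w_j>0$.

For $k\ne l$ and $i<j$, define slopes and thresholds by
$$s(k,l)=\left|\frac{y_l-y_k}{x_l-x_k}\right|,\qquad t(i,j)=\frac{w_i+w_j}{z_j-z_i}.$$
A permutation $\pi$ of a set $I\subseteq\{1,\dots,n\}$ puts item $\pi(i)$ into slot $i$. It is *admissible* if
$$s(\pi(i),\pi(j))>t(i,j)\quad\text{whenever } i<j\text{ and }\pi(i)>\pi(j).$$
The identity is always admissible.

**Proposition 9.** *Fix $d\ge3$. From a slope system with $n\ge2$, one can compute in polynomial time a rational configuration in $\mathbb R^d$ and a matching $\{\sigma_1,\dots,\sigma_n\}$ with the following property. For every $I$, the number of matchings of $\bigcup_{i\in I}V(\sigma_i)$ equals the number of admissible permutations of $I$.*

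We choose small parameters using Cauchy's root bound. Given a list of nonzero rational univariate polynomials, it yields in polynomial time a rational $\eta_0>0$ such that none has a root in $(0,\eta_0]$.

A $(d-1)$-simplex in $\mathbb R^d$ is *pierced* if the first coordinate axis meets it in exactly one point, lying in its relative interior. Equivalently, the origin is interior to its projection along that axis. This is a strict sign condition on $d$ determinants. A configuration is pierced if all its colourful simplices are.

For simplices $S,S'$, define the convex cone
$$C(S,S')=\{\lambda(v'-v):\lambda>0,\ v\in S,\ v'\in S'\}.$$
If vertex-disjoint simplices of a configuration intersect, they are not weakly separated, by Lemma 4(i). In that case $C(S,S')=\mathbb R^d$.

**Lemma 10.** *Fix $d\ge2$. Let $Q\subset\mathbb R^d$ be a pierced rational configuration with $n\ge2$ points per colour, and let $A\subset\mathbb Q^d$ have $n$ points. Assume $a-a'\notin\partial C(S,S')$ for all distinct $a,a'\in A$ and all disjoint colourful simplices $S,S'$ of $Q$.*

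*One can compute in polynomial time a pierced rational configuration in $\mathbb R^{d+1}$, indexed by $Q\sqcup A$ with $A$ as the new colour, with the following property. Write $S*a$ for the simplex indexed by $V(S)\sqcup\{a\}$. Then vertex-disjoint simplices $S*a$ and $S'*a'$ intersect if and only if $a-a'\in C(S,S')$.*

*Proof.* Choose $\varepsilon>0$ so small that all translates $S+\varepsilon a$ are pierced. Place each $q\in Q$ at $(q,1)$ and each $a\in A$ at $(\varepsilon a,-1)$. The section of $T=S*a$ at height $2\theta-1$ is
$$\theta S+(1-\theta)\varepsilon a .$$
Taking $\theta=1/2$ shows that $T$ is pierced. The same formula shows that vertex-disjoint $T$ and $T'=S'*a'$ intersect if and only if $a-a'\in C(S,S')$. In that case they intersect at some $\theta\in(0,1)$.

We claim that intersecting $T,T'$ are not weakly separated. Suppose an affine function $H$ is $\le0$ on $T$ and $\ge0$ on $T'$. It vanishes at a common point with $0<\theta<1$. It therefore vanishes at $(\varepsilon a,-1)$, at $(\varepsilon a',-1)$, and at some point of height $1$. Let $u$ be its linear part in the first $d$ coordinates. Then $u\ge0$ on $C(S,S')$, and $u$ vanishes at the interior point $a-a'$. Hence $u=0$. Since $H$ vanishes at two different heights, $H=0$. This proves the claim.

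Both disjointness and the absence of weak separation persist under small motions of the vertices. Thus the intersection pattern of vertex-disjoint colourful simplices is locally constant at our point set. By Lemma 4(i), it is also locally constant at every point set in general position.

Now move the $k$-th point by $\eta(k,k^2,\dots,k^{d+1})$. The orientation determinant of any $d+2$ points is a polynomial in $\eta$ whose leading coefficient is a nonzero Vandermonde determinant. The piercing determinants are nonzero at $\eta=0$. Choose $\eta_0$ so that none of these polynomials has a root in $(0,\eta_0]$. The intersection pattern is then constant on $[0,\eta_0]$, and $\eta=\eta_0$ gives the required configuration. ∎

*Proof of Proposition 9.* Translate the positions so that all $z_j>0$. Let $S_j$ be the vertical segment with endpoints $(z_j,-w_j)$ and $(z_j,w_j)$, of colours $1$ and $2$. Let $Q$ be the set of endpoints, and let $A$ be the set of items.

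First replace each $w_j$ by $w_j+\eta(R-z_j^2)$, where $R=z_n^2+1$. For small $\eta>0$, computable in polynomial time, the following hold.

* The admissible permutations are unchanged, because all thresholds increase slightly.
* $Q$ is in general position. For three points with distinct abscissae, the coefficient of $\eta$ in their orientation determinant is nonzero, because the points $(z_j,\pm(R-z_j^2))$ are in strictly convex position. Other triples are clearly not collinear.
* No line through two points of $Q$ is parallel to a line through two items. Indeed, the slope of each nonvertical line of the first kind is a nonconstant affine function of $\eta$.

The configuration $Q$ is pierced. For disjoint segments $S,S'$, the boundary rays of $C(S,S')$ are spanned by differences of their endpoints. So Lemma 10 applies and gives a pierced configuration in $\mathbb R^3$.

Consider a matching of its points with indices in $I$. The bases of the triangles are pairwise disjoint in the plane. By Theorem A they are the parallel segments $S_i$, $i\in I$. So the matching has the form $\{S_i*a_{\pi(i)}:i\in I\}$. For $i<j$,
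$$C(S_i,S_j)=\{(X,Y):X>0,\ |Y|\le t(i,j)X\}.$$
Thus triangles of this form are pairwise disjoint exactly when $\pi$ is admissible. This settles $d=3$, with $\sigma_i=S_i*a_i$.

To pass from dimension $d$ to $d+1$, apply Lemma 10 with $A=\{\mathbf e,2\mathbf e,\dots,n\mathbf e\}$, where $\mathbf e$ is the first unit vector. Suppose $S,S'$ are disjoint and the first axis meets $S$ before $S'$. Piercing gives $\mathbf e\in\operatorname{int}C(S,S')$. Some linear functional is positive on $S'-S$, and hence on $\mathbf e$, so $-\mathbf e$ lies outside the closure of $C(S,S')$.

The hypothesis of Lemma 10 therefore holds, and $S*a$ and $S'*a'$ are disjoint exactly when $a$ precedes $a'$ on the axis. So every matching of a balanced subset extends in exactly one way using any subset of $A$ of the right size, and all matchings of the extended set arise in this way. All counts are preserved. ∎

### 3.2 Proof of (b) and (c)

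**(b)** Take items $(1,0),(2,0),(3,4)$, positions $1,2,3$ and widths $1,4,1$. All slopes are at most $4$, while $t(1,2)=t(2,3)=5$. Adjacent slots cannot be inverted, so only the identity is admissible. But $s(1,3)=2>1=t(1,3)$, so the transposition of $I=\{1,3\}$ is admissible. Apply Proposition 9.

**(c)** Take $a_k=(k,0)$ for $k<n$, and $a_n=(n,1)$. Then $s(k,n)=1/(n-k)$, and all other slopes are $0$. Put
$$z_1=0,\quad w_1=\frac1{2n},\qquad z_j=1+\frac j{n^2},\quad w_j=\frac{z_j}{n-j+2}-w_1\quad(j\ge2).$$
All widths are at least $1/(2n)$. Hence $t(i,j)\ge1$ for $2\le i<j$, while $t(1,j)=1/(n-j+2)$.

An admissible permutation $\pi$ of $I$ is therefore increasing on $I\setminus\{1\}$. If it is not the identity, then $1\in I$ and item $\pi(1)$ is inverted with item $1$. This forces $\pi(1)=n$. Each slot $j\in I\setminus\{1\}$ then receives the predecessor $k$ of $j$ in $I$. Admissibility says
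$$\frac1{n-k}>\frac1{n-j+2},$$
which holds exactly when $k=j-1$.

So a non-identity admissible permutation exists exactly when $I=\{1,\dots,n\}$. The matching from Proposition 9 is not unique, but all its proper submatchings are. Since $n\ge4$, every triple in it is linear by Theorem 1. Hence the whole matching is linear. ∎

### 3.3 Proof of (a)

Disjointness of simplices can be checked in polynomial time, and two different matchings certify non-uniqueness. So the two problems lie in coNP and #P.

We reduce from 1-in-3-SAT: given clauses of three literals on $N$ variables, is there a truth assignment making exactly one literal of each clause true? This problem is NP-complete [11], and counting its solutions is #P-complete [7].

**Selections.** Form a sequence of groups $G_1,\dots,G_m$. First come the $N$ pairs $\{v,\neg v\}$, then the clauses, and then the $N$ pairs again. An *occurrence* is a literal together with its place in this sequence. A *selection* chooses one occurrence from each group, subject to this rule: if an occurrence is chosen, so are all earlier occurrences of the same literal.

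Selections correspond bijectively to solutions. The last $N$ groups declare one literal of each variable true, and the rule chooses all its occurrences. The first occurrence of the opposite literal is then unchosen, so none of its occurrences is chosen. Each clause thus contains exactly one true literal. Conversely, the occurrences of the true literals of a solution form a selection.

**Items.** Let $B$ be the number of occurrences, and put
$$D=B-m,\qquad r=B+m+1,\qquad n=r+D+1,\qquad\delta=\frac1{1000n}.$$
List the $n$ items in this order:

1. an item $\alpha$;
2. for $g=1,\dots,m$, the occurrences in $G_g$, followed by a *marker* $\mu_g$;
3. $D$ *dummies*;
4. an item $\omega$.

Thus $\mu_m$ is item $r$. Label the literals $1,\dots,2N$. Item $k$ has the following coordinates.

| Type of item $k$ | Coordinates |
|---|---|
| $\alpha$ | $(-1,-12)$ |
| occurrence of literal $\ell$ | $(k\delta,\ \ell\delta)$ |
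| marker | $(k\delta,\ 1)$ |
| dummy | $(1+k\delta,\ 1)$ |
| $\omega$ | $(2,12)$ |

All slopes are at most $24/\delta$. The next table gives slopes with error less than $0.1$.

| | occurrence | marker | dummy | $\omega$ |
|---|---|---|---|---|
| $\alpha$ | 12 | 13 | 6.5 | 8 |
| occurrence | | | 1 | 6 |
| marker | | | 0 | 5.5 |

The slope between a marker and an occurrence is at least $999$. Between two occurrences, it is $0$ if they have the same literal, and at least $1/n>2\delta$ otherwise.

**Slots.** Slots $j\le r$ are *left* slots, with $z_j=j\delta^3$. The others are *right* slots, with $z_j=1+j\delta^3$. A slot is *narrow* (width $\delta$), *wide* (width $9$), or a *gate* (width $3.5$). In order, with exponents denoting repetition, the slots are
$$\underbrace{(\text{narrow},\text{wide})^m,\ \text{narrow}^D,\ \text{gate}}_{\text{left}},\qquad\underbrace{\text{gate},\ \text{narrow}^D}_{\text{right}} .$$
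For two slots on the same side, $t(i,j)\ge2\delta/(n\delta^3)=2000/\delta$. For slots on opposite sides,
$$w_i+w_j-0.1<t(i,j)\le w_i+w_j.$$

**The shape of an admissible permutation.** Let $\pi$ be admissible and not the identity. The same-side thresholds exceed all slopes, so $\pi$ is increasing on each side. Hence $\pi(r)>r\ge\pi(r+1)$.

The threshold between the two gates exceeds $6.9$. By the table, the only possibility is that $\omega$ occupies the left gate and $\alpha$ the right gate.

Every item in a wide slot is now inverted with $\alpha$, at a threshold exceeding $12.4$. It must therefore be a marker, and so the $g$-th wide slot contains $\mu_g$. Monotonicity determines the rest:

* the narrow slot just before $\mu_g$ contains an occurrence from $G_g$, which we call chosen;
* the remaining left narrow slots contain the dummies in order;
* the right narrow slots contain the unchosen occurrences in order.

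**Which choices are admissible.** Any choice of one occurrence per group gives a non-identity permutation of this shape. Each inversion pairs an item on the left with $\alpha$ or with an unchosen occurrence. Apart from inversions between two occurrences, the required comparisons of slope and threshold are as follows.

| Left item and slot | With $\alpha$ | With an unchosen occurrence |
|---|---|---|
| $\omega$, gate | $8>7$ | $6>3.5+\delta$ |
| dummy, narrow | $6.5>3.5+\delta$ | $1>2\delta$ |
| marker, wide | $13>12.5$ | $999>9+\delta$ |
| occurrence, narrow | $12>3.5+\delta$ | see below |

All these hold with margin greater than $0.1$. The remaining inversions pair a chosen occurrence with an earlier unchosen one. Their thresholds lie in $(0,2\delta]$, so they are allowed exactly when the two literals differ. This is the rule defining a selection.

By Proposition 9, we obtain in polynomial time a configuration with
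$$\#\{\text{matchings}\}=1+\#\{\text{solutions of the formula}\}.$$
This proves both hardness statements.

Finally, we can ensure that a linear matching is supplied in the decision problem. Test whether the matching from Proposition 9 is linear. If it is not, then it is not unique by Theorem 1, and we output the fixed example from (c) with $n=4$ instead. ∎

## 4. Proof of Theorem 3

We use Ben-Or's theorem [5]: an algebraic computation tree deciding membership in a subset of $\mathbb R^n$ with $c$ connected components has height $\Omega(\log c)-O(n)$.

Put $r_j=(j,j^2)$ and $b(x)=(x,x^2+\tfrac18)$. For $t\in\mathbb R^n$, let $P(t)$ have red points $r_0,\dots,r_{n+1}$ and blue points
$$b(0),\ b(t_1),\dots,b(t_n),\ b(n+1).$$

The set $P(t)$ is in general position outside the zero set of a nonzero polynomial in $t$. Indeed, a triple containing a moving point is not identically collinear, since a line meets a parabola at most twice. No three fixed points are collinear either. The red points lie on a parabola. At integer abscissae, a line through two red points has integer ordinates, while the line through $b(0)$ and $b(n+1)$ has ordinates in $\mathbb Z+\frac18$.

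Regard each permutation $\pi$ of $\{1,\dots,n\}$ as a point of $\mathbb R^n$. For $P(t)$ in general position we have two facts.

**(i) If $t$ is close enough to $\pi$, then $P(t)$ has a unique matching.** At $t=\pi$, the vertical segments form a linear family. Linearity is an open condition, so Theorem A applies.

**(ii) If $\frac14<\|t-\pi\|_\infty<\frac12$, then $P(t)$ has more than one matching.** Relabel so that $\pi$ is the identity, and put $t_0=0$ and $t_{n+1}=n+1$. The segments $\sigma_j=r_jb(t_j)$ lie in disjoint vertical strips, so they form a matching. Each of $\sigma_0$ and $\sigma_{n+1}$ has all other segments on one side. If the matching were linear, these two would be its extreme elements, and the line of every other segment would separate them.

Choose $j$ such that $u=t_j-j$ satisfies $\frac14<|u|<\frac12$. The line of $\sigma_j$ meets the parabola $y=x^2$ at the abscissae $j$ and $j+u+1/(8u)$. Both lie in $(j-1,j+1)$. Hence $r_0$ and $r_{n+1}$ both lie above this line. The matching is not linear, and therefore not unique.

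Now take a tree of height $h$ that decides uniqueness in general position, and run it on $P(t)$. Every computed value is a rational function of $t$. Modify the tree to reject when a divisor is zero, and also when a tested function has value zero without being identically zero. The new tree has height $O(h+n)$. Its accepted set $U\subseteq\mathbb R^n$ is open, and it answers correctly outside the zero set of a nonzero polynomial.

By (i), $U$ meets each of the $n!$ disjoint cubes $\|t-\pi\|_\infty<\frac13$. By (ii) and openness, it misses their boundaries. Thus $U$ has at least $n!$ components, and Ben-Or's theorem gives $h=\Omega(n\log n)$. ∎
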